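\documentclass[prd,aps,onecolumn,11pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{$f(R)$ quantum cosmology: a vanishing wave function does not avoid the Big Rip}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Metric $f(R)$ gravity can drive the universe to a Big Rip without phantom matter. For a few functions $f$, approximate solutions of the Wheeler--DeWitt equation are known that vanish at this event, as the DeWitt criterion demands. We treat the full equation for an infinite-dimensional class of theories, which contains the power-law Big Rip models and the Little Rip and Little Sibling models quantised before. Spatial curvature, ordinary matter and a two-parameter family of factor orderings are included. We prove an asymptotic formula, with error bounds, for every wave packet. In the usual ordering all packets satisfy the DeWitt criterion, and we find the optimal decay exponent. We also find the critical ordering beyond which no non-zero packet satisfies it. The same formula yields a positive inner product. In the resulting Hilbert space the rip is reached with probability one for all these orderings, and the mean proper time left before a Big Rip approaches its classical value.
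\end{abstract}

\maketitle

\section{Introduction}

The expansion of our Universe is accelerating, and a component that violates the null energy condition is one possible cause. Such a phantom fluid can end the evolution in a Big Rip (BR), where the scale factor and the Hubble rate diverge at a finite time \cite{Caldwell,CKW}. In the Little Rip (LR) and in the Little Sibling of the Big Rip (LSBR) the divergence takes an infinite time. All three events also occur in metric $f(R)$ gravity, with no exotic fluid (see reference \cite{review}). We refer to any of them as a rip.

The classical description fails at a curvature singularity, so one asks what a quantum theory predicts there. In quantum geometrodynamics the usual test is the DeWitt (DW) criterion, by which a singularity counts as avoided if the solution of the Wheeler--DeWitt (WDW) equation vanishes on approach to it \cite{DeWitt}. Alonso-Serrano, Bouhmadi-L\'opez and Mart\'in-Moruno \cite{ABM} applied this test to $f\propto R^{2+\sqrt{3/2}}$, using Vilenkin's quantisation \cite{Vilenkin85}, and found approximate solutions that pass it. Borislavov Vasilev, Bouhmadi-L\'opez and Mart\'in-Moruno extended the analysis to an LSBR model \cite{LSBR}, an LR model \cite{LR} and further power laws \cite{review}. These works consider flat universes without matter, fix the factor ordering, and truncate the equation or use a Born--Oppenheimer approximation. The criterion is then met by a choice of integration constants. The construction of a Hilbert space, which is needed to interpret the result, was left open in reference \cite{ABM}.

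There are reasons to think that this last step matters. For a Bianchi I universe with a phantom fluid in General Relativity, Kiefer, Kwidzinski and Piontek \cite{KKP} observed that the wave function decays at the BR while its current does not. They traced the decay to the formula of Hawking and Page \cite{HP}. The DW criterion is also examined critically in references \cite{DS,Thebault}. The example of reference \cite{KKP} is separable, as are the models with an exponential potential \cite{DKS,ALNW}. The WDW equation of a general $f(R)$ theory has no such structure.

In this paper we determine the behaviour near the rip of all wave packets, for a whole class of functions $f$, without separating variables or discarding any term. In the ordering of reference \cite{ABM}, the DW criterion turns out to hold automatically. We then construct a Hilbert space and show that in it the rip is nevertheless certain. The leading term of our asymptotic formula has the familiar WKB form \cite{Vilenkin89}, and the use of large-volume data to label states is known from models with a cosmological constant \cite{HHH,CCGPR}. What we add is a proof that every packet takes this form at a rip, with uniform error bounds, and that the asymptotic data are complete.

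The paper is organised as follows. Section \ref{sec:cl} defines the theories and describes their classical rip. Section \ref{sec:QC} presents the modified WDW equation in adapted variables. In section \ref{sec:Q} we state the asymptotic formula and derive its consequences, which we discuss in section \ref{sec:disc}. Appendices \ref{A}, \ref{B} and \ref{C} contain the proofs of the estimates.

\section{Rip events in $f(R)$-cosmology}\label{sec:cl}

Consider the action $\int d^4x\sqrt{-g}\,f(R)$, with $f$ smooth on an interval $(R_-,\infty)$ and $R_-\geq0$. Fix $R_0$ in this interval, write $f_R=df/dR$ and $f_{R0}=f_R(R_0)$, and define
\begin{equation}\label{defs}
x=\frac12\ln\frac{f_R}{f_{R0}},\qquad U=Rf_R-f,\qquad
B=\frac{2(Rf_R-2f)}{U}=4-\frac{2Rf_R}{U}.
\end{equation}
We assume the following.
\begin{itemize}
\item[(i)] $f_{RR}>0$, and $f_R$ maps $(R_-,\infty)$ onto $(0,\infty)$. Thus $x$ covers the real line.
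\item[(ii)] $Rf_R>2f$, so that no de Sitter solution stops the growth of $R$.
\item[(iii)] $B$ has limits $B_\pm$ as $x\to\pm\infty$, with $B_->0$. Moreover, $B_x/B$ and each $x$-derivative of $B$ are bounded.
\end{itemize}
Conditions (i) and (ii) give $U>Rf_R/2>0$ and $0<B<4$. At large $R$ we have $f>0$ and hence $B<2$, so $0\leq B_+\leq2$. Note also that $d\ln U/dx=4-B$.

This class contains the models of references \cite{ABM,LSBR,LR,review}, each taken on the whole branch on which $f_R$ is positive and increasing. For the BR these are the power laws $f\propto R^\gamma$ with $\gamma>2$, which have the constant value $B=2(\gamma-2)/(\gamma-1)$. The LSBR model, with a parameter $A>0$, is
\begin{equation}
f\propto R^2-18AR+9A^2,\qquad R>9A,\qquad B=\frac{36A(R-A)}{R^2-9A^2}.
\end{equation}
The LR model, with a parameter $\beta>0$ and $R=6\beta^2z(1+2z)$, is
\begin{equation}
f\propto z^4-5z^3+2z^2+2z,\qquad z>2+\sqrt2,\qquad B=\frac{2(3z^2-4z-2)}{z(z^2-2z-2)} .
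\end{equation}
In these two cases $B_-=4$ and $B_+=0$. Here $B$ is an algebraic function of $e^{2x}$, and its convergent Puiseux expansions at the two ends give (iii).

Take now a homogeneous and isotropic universe with scale factor $a$, spatial curvature $k$ and comoving volume $\mathcal V$. We allow finitely many fluids, with total density $\rho=\sum_i\rho_ia^{-3(1+w_i)}$ and $w_i\geq0$. If $k\neq0$ we assume $B_+<2$, which holds in all the examples above. In terms of $x$ and $q=e^\tau=\sqrt{R_0}\,a\,e^x$, the Lagrangian of references \cite{Vilenkin85,ABM}, with the fluids added, is
\begin{equation}\label{L}
\mathcal L=\mathcal Va^3\left[6f_R(\dot x^2-\dot\tau^2)-U(1+\nu)\right],\qquad
\nu=\frac{\rho-6kf_R/a^2}{U}.
\end{equation}
The momenta $P_\tau=-12\mathcal Va^3f_R\dot\tau$ and $P_x=12\mathcal Va^3f_R\dot x$ obey the constraint
\begin{equation}\label{constraint}
P_\tau^2-P_x^2=q^6W(x)(1+\nu),\qquad q^6W=24\mathcal V^2a^6f_RU .
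\end{equation}
Since $W\propto e^{-4x}U$, we have $W_x=-BW$.

For $\nu=0$ we use the Hamilton--Jacobi method of Salopek and Bond \cite{SB}. Let $v(x)$ solve
\begin{equation}\label{v}
v\,v_x=(1-v^2)\left(\frac B2-3v\right),
\end{equation}
and set
\begin{equation}\label{S0}
S_0=e^\sigma=\frac{q^3\sqrt W}{3\sqrt{1-v^2}},\qquad \xi=3\int_0^x(1-v^2)\,dx .
\end{equation}
Equation (\ref{v}) says that $d\sigma=3(d\tau-v\,dx)$. Therefore $P=-\partial S_0$ solves the constraint, and it generates expanding classical solutions with $dx/d\tau=d\xi/d\sigma=v$.

From now on a prime denotes $\partial_\xi$. We show in appendix \ref{A} that equation (\ref{v}) has exactly one solution on the real line with $0<v\leq2/3$. All its derivatives are bounded, and
\begin{equation}\label{kappa}
\kappa\equiv1+v'=\frac{B}{6v}\geq\kappa_0>0,\qquad \kappa\to1\quad\text{as}\quad \xi\to\pm\infty ,
\end{equation}
for some constant $\kappa_0\le 1$. In particular, $v\to v_+=B_+/6$ at large curvature.

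On these solutions the constraint reads $\dot\tau^2=R/[3(4-B)(1-v^2)]$. As $H=(1-v)\dot\tau$ and $\dot\sigma=3(1-v^2)\dot\tau$, we get
\begin{equation}\label{n}
H^2=\frac{R\,(1-v)}{3(4-B)(1+v)},\qquad
n(\xi)\equiv\frac{dt}{d\sigma}=\sqrt{\frac{4-B}{3R\,(1-v^2)}}.
\end{equation}
Because $0<v\leq2/3$, the quantities $a$, $R$ and $H$ all diverge as $\sigma\to\infty$. The proper time left at a given curvature is
\begin{equation}\label{T}
T(\xi)=\int_\xi^\infty\frac{n}{v}\,d\xi .
\end{equation}
It is finite, and the event is a BR, exactly when $\int^\infty dx/(B\sqrt R)$ converges. This is so for the power laws. The integral diverges for the LR model, where $B\sim R^{-1/2}$, and for the LSBR model, where $B\sim R^{-1}$.

\section{$f(R)$ quantum cosmology}\label{sec:QC}

\subsection{Modified Wheeler--DeWitt equation}

We quantise the constraint (\ref{constraint}) with two real ordering parameters $p$ and $r$:
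\begin{equation}\label{WDW}
\left[q^{2-p}\partial_q\,q^p\partial_q-e^{-rx}\partial_x\,e^{rx}\partial_x+q^6W(1+\nu)\right]\Psi=0 .
\end{equation}
The ordering of reference \cite{ABM} is $p=r=0$, and the Laplace--Beltrami ordering is $p=1$, $r=0$. The substitution
\begin{equation}\label{Psiu}
\Psi=e^{[(1-p)\tau-rx]/2}\,u
\end{equation}
removes the first derivatives:
\begin{equation}\label{u}
u_{\tau\tau}-u_{xx}+\left[e^{6\tau}W(1+\nu)+c\right]u=0,\qquad c=\frac{r^2-(1-p)^2}{4}.
\end{equation}

By a \emph{wave packet} we mean any solution whose Cauchy data at $\tau=0$ are smooth and compactly supported. No semiclassical property is required. By the standard theory of the linear wave equation, such a solution exists on the whole plane, is smooth, and vanishes outside a region $|x|\leq|\tau|+C$. The Klein--Gordon product
\begin{equation}\label{KG}
(\Psi_1,\Psi_2)=i\int\left(\bar u_1\partial_\tau u_2-u_2\partial_\tau\bar u_1\right)dx
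\end{equation}
is conserved and non-degenerate on wave packets, but it is indefinite.

\subsection{Variables adapted to the rip}

From the definitions (\ref{S0}) we have $d\xi-v\,d\sigma=3(dx-v\,d\tau)$, so that
\begin{equation}\label{g0}
g_0\equiv-d\sigma^2+(d\xi-v\,d\sigma)^2=9(1-v^2)(-d\tau^2+dx^2).
\end{equation}
The wave operator is conformally covariant in two dimensions. Hence equation (\ref{u}) is the same as
\begin{equation}\label{u0}
\Box_{g_0}u=\left[S_0^2(1+\nu)+\frac{c}{9(1-v^2)}\right]u .
\end{equation}

Curvature and matter can be absorbed in a corrected phase $S=e^s$. We write $\mathcal O(S^{-\alpha})$ for a smooth function which, together with each of its derivatives in $(s,\xi)$, is bounded by a constant times $S^{-\alpha}$, uniformly in $\xi$. In appendix \ref{B} we construct $S=S_0[1+\mathcal O(S^{-\alpha})]$, with some $0<\alpha\leq1$, such that every wave packet satisfies, for large $s$,
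\begin{equation}\label{normal}
\Box_gu=(S^2+\mu)u,\qquad g=-ds^2+\ell^2(d\xi-\tilde v\,ds)^2 .
\end{equation}
Here $g$ is conformal to $g_0$, and the real coefficients
\begin{equation}\label{coeff}
\ell=1+\mathcal O(S^{-\alpha}),\qquad \tilde v=v+\mathcal O(S^{-\alpha}),\qquad \mu=\mathcal O(1)
\end{equation}
do not depend on the packet. Equation (\ref{normal}) is exact. For a flat universe without matter it is just equation (\ref{u0}), with $S=S_0$, $\ell=1$, $\tilde v=v$ and $\alpha=1$.

We use the orthonormal frame $D=\partial_s+\tilde v\partial_\xi$, $X=\ell^{-1}\partial_\xi$, and the function $K=1+\tilde v'+D\ln\ell$. Define
\begin{equation}\label{b}
\chi=S^{1/2}u,\qquad \pi=S^{-1/2}\left(D+\frac K2\right)u,\qquad
b_\pm=\frac{e^{\pm iS}}{\sqrt2}(\chi\pm i\pi).
\end{equation}
Then $u=(2S)^{-1/2}(e^{-iS}b_++e^{iS}b_-)$ identically. Finally, let
\begin{equation}
y=Y(\xi)-s,\qquad Y(\xi)=\int_0^\xi\frac{d\xi}{v}.
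\end{equation}
For $\nu=0$ the curves of constant $y$ are the classical solutions of section \ref{sec:cl}. In general $s-\sigma\to0$, so each such curve still ends at the rip, with $a\to\infty$ and $R\to\infty$.

\section{Quantum treatment of the rip in $f(R)$-gravity}\label{sec:Q}

\subsection{The wave function near the rip}

Let $\|\cdot\|_m$ be the $L^2$ Sobolev norm of order $m$ in $\xi$, at fixed $s$. Constants may depend on the packet and on the exponents involved. Our main result, proved in appendix \ref{C}, is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Under the assumptions of section \ref{sec:cl}, and for any $p$ and $r$, every wave packet determines two smooth functions $\psi_\pm\in L^2(\mathbb R,dy)$ such that, for large $S$,}
\begin{equation}\label{main}
\|b_\pm\|_m\leq CS^{\epsilon},\qquad \left\|b_\pm-v^{-1/2}\psi_\pm(y)\right\|_m\leq CS^{-\delta},
\end{equation}
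\emph{for all $m\geq0$, $\epsilon>0$ and $0<\delta<\alpha$. The pairs $(\psi_+,\psi_-)$ so obtained are dense in $L^2\oplus L^2$.}
\medskip

The norm $\|\cdot\|_1$ controls the supremum. Hence, uniformly in $x$,
\begin{equation}\label{asym}
\Psi=\frac{q^{(1-p)/2}e^{-rx/2}}{\sqrt{2S}}
\left[\frac{e^{-iS}\psi_+(y)+e^{iS}\psi_-(y)}{\sqrt v}+O(S^{-\delta})\right].
\end{equation}
The amplitude $\psi_+$ describes universes that expand into the rip, and $\psi_-$ describes their time reverses.

The flat power-law models without matter provide a check. There $v=B/6$ and $\mu$ are constant, and the equation separates, as is known for exponential potentials \cite{DKS,ALNW}. The modes are $u=e^{i\tilde ky}H^{(1,2)}_{i\varsigma}(S)$, with $\varsigma^2=\mu+\tilde k^2/v^2$. The expansion of the Hankel functions at large $S$ agrees with formula (\ref{asym}).

These modes also show why some localisation is needed. Taking $\tilde k$ imaginary, one can make $\Psi\propto e^{-jx}$ at fixed $\varphi=qe^{-vx}$. The envelope of this exact mode is $\varphi^{-1+v(j+v/2)/(1-v^2)}$, which grows if $j$ is large. The truncated equation of reference \cite{ABM} gives $\varphi^{-1}$ for every $j$. The terms dropped there are small compared with the leading ones, but they are of the same order as those that fix the amplitude.

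\subsection{The DeWitt criterion}

Fix $a_1>0$ and $R_1>R_-$, and consider the region $a\geq a_1$, $R\geq R_1$. By equations (\ref{constraint}) and (\ref{S0}), $S_0$ is comparable to $a^3(f_RU)^{1/2}$. Thus it is large outside a compact part of the region, and there the first bound in (\ref{main}) gives $|u|\leq CS^{-1/2+\epsilon}$. Moreover, $q/S$ is comparable to $(a^4U)^{-1/2}$, and $f_R<2U/R_1$ implies $S\leq Ca^4U$. For $p=r=0$ we conclude that
\begin{equation}\label{DW}
|\Psi|\leq C\left[a^4\,(Rf_R-f)\right]^{-1/4+\epsilon}\qquad(a\geq a_1,\ R\geq R_1).
\end{equation}
Therefore, \emph{every wave packet satisfies the DW criterion}, whether $a$, $R$ or both diverge. No boundary condition has to be imposed at the rip. The same is true in the Laplace--Beltrami ordering, where $\Psi=u$.

The exponent $1/4$ is optimal. We show below that a non-zero packet has $|\psi_+|+|\psi_-|>0$ on a non-empty open set of values of $y$. At such a fixed $y$, the modulus of the bracket in formula (\ref{asym}) has upper limit at least $|\psi_+|+|\psi_-|$, since $v<1$. Hence $(a^4U)^{1/4}\Psi$ does not tend to zero.

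For a general ordering, note that at fixed $y$ we have $x/\tau\to v_+$ and $s/\tau\to3(1-v_+^2)$. Also $\ln v=o(s)$, because $d\ln v/ds=v'\to0$. Wherever $|\psi_+|+|\psi_-|>0$, formula (\ref{asym}) then gives
\begin{equation}\label{pc}
\limsup_{s\to\infty}\frac{\ln|\Psi|}{\ln q}=\frac{p_c-p}{2},\qquad
p_c=-2+\frac{B_+^2}{12}-\frac{rB_+}{6}.
\end{equation}
At the remaining values of $y$ this is an upper bound. Thus, for $p>p_c$ every packet vanishes at the rip along all curves of constant $y$. For $p<p_c$, \emph{every non-zero packet is unbounded} along an open set of them. In the theory of reference \cite{ABM}, with $r=0$, the threshold is $p_c=3-2\sqrt6\simeq-1.90$.

\subsection{Hilbert space}

The Klein--Gordon flux is conformally invariant, so the product (\ref{KG}) can be evaluated on a curve of constant $s$. There it equals
\begin{equation}\label{KGs}
i\int(\bar\chi_1\pi_2-\chi_2\bar\pi_1)\,\ell\,d\xi=\int(\bar b_{1+}b_{2+}-\bar b_{1-}b_{2-})\,\ell\,d\xi .
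\end{equation}
Letting $s\to\infty$ and using $d\xi=v\,dy$, we obtain
\begin{equation}
(\Psi_1,\Psi_2)=\int(\bar\psi_{1+}\psi_{2+}-\bar\psi_{1-}\psi_{2-})\,dy .
\end{equation}
A packet with $\psi_+=\psi_-=0$ is therefore orthogonal to all packets, and so it vanishes. It follows that
\begin{equation}\label{inner}
\langle\Psi_1|\Psi_2\rangle=\int(\bar\psi_{1+}\psi_{2+}+\bar\psi_{1-}\psi_{2-})\,dy
\end{equation}
is a positive definite inner product on exact solutions. By the density statement of the theorem, the completion is
\begin{equation}
\mathcal H=\mathcal H_+\oplus\mathcal H_-\cong L^2(\mathbb R,dy)\oplus L^2(\mathbb R,dy).
\end{equation}

The rip thus provides a splitting into positive and negative frequencies, although the equation need not have any symmetry. The product (\ref{inner}) is the Klein--Gordon product with its sign reversed on $\mathcal H_-$, which is the usual prescription when such a splitting exists \cite{Halliwell}. The operators $y$ and $-i\partial_y$ form a self-adjoint canonical pair on each sector.

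\subsection{Probability of reaching the rip}

Let a packet be normalised in $\mathcal H$, and put $\mathcal P(y)=|\psi_+|^2+|\psi_-|^2$. The non-negative density on a curve of constant $S$ that corresponds to the product (\ref{inner}) is $|b_+|^2+|b_-|^2$. The theorem gives
\begin{equation}\label{prob}
\int\left|\,|b_+|^2+|b_-|^2-\frac{\mathcal P(y)}{v}\right|d\xi\leq CS^{-\delta}.
\end{equation}
Hence the distribution of $y$ converges to $\mathcal P$, and the packet stops spreading across the classical trajectories. At each fixed $y$ both $a$ and $R$ diverge. By dominated convergence, for any $a_1$ and $R_1$,
\begin{equation}\label{one}
\lim_{S\to\infty}{\rm Prob}_S\,(a>a_1\ \text{and}\ R>R_1)=1 .
\end{equation}
So \emph{the rip is reached with probability one, for all $p$ and $r$}. No part of the state stays at bounded curvature. The same holds for every unit vector of $\mathcal H$, with probabilities defined by $\mathcal P$.

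The current gives similar information without reference to the product (\ref{inner}). By equation (\ref{KGs}), the integral of the modulus of the flux density tends to $\int\big||\psi_+|^2-|\psi_-|^2\big|\,dy$. The no-flux criterion \cite{DS} therefore holds exactly when $|\psi_+|=|\psi_-|$, as happens for real wave functions. These states form a closed subset of $\mathcal H$ with empty interior, which contains no non-zero vector of $\mathcal H_+$.

We can also ask how long the approach to a BR takes. The minisuperspace metric of the Lagrangian (\ref{L}) has the volume element $12\mathcal Va^3f_R\,d\tau dx$, which equals $S_0\,n\,d\sigma d\xi$. Following Hawking and Page \cite{HP} (see also reference \cite{KKP}), the integral of $2|u|^2$ with this measure is interpreted as the mean proper time spent in a region. The factor 2 matches the normalisation (\ref{KG}). For the region $\xi>\xi_1$, $s>s_1$, with $s_1$ large and fixed, the theorem gives this time as
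\begin{equation}\label{Tq}
T_\Psi(\xi_1)=\iint n\left[\mathcal P+2\,{\rm Re}\left(e^{-2iS}\psi_+\bar\psi_-\right)\right]ds\,dy+\iint n\,\Delta\,ds\,d\xi ,
\end{equation}
where $\int|\Delta|\,d\xi\leq CS^{-\delta}$.

Suppose that the classical time (\ref{T}) is finite. At large $\xi$, the function $n$ is comparable to $R^{-1/2}$. Its logarithmic derivative is bounded there, because $R=(4-B)U/(2f_R)$. Hence $n+|n'|\leq CT(\xi_1)$ for $\xi\geq\xi_1$, and we can treat the three contributions in turn.
\begin{itemize}
\item $\Delta$ is integrable over $s>s_1$, so its contribution is $o(T(\xi_1))$ as $\xi_1\to\infty$.
\item In the interference term, one integration by parts bounds the $s$-integral by $CT(\xi_1)\,e^{-\max\{s_1,\,Y(\xi_1)-y\}}$. Since $\psi_+\bar\psi_-$ is integrable, this term is also $o(T(\xi_1))$.
\item In the term with $\mathcal P$, the integral $\int n\,ds$ is at most $T(\xi_1)$, with equality when $y\leq Y(\xi_1)-s_1$.
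\end{itemize}
Dominated convergence now yields
\begin{equation}\label{time}
\lim_{\xi_1\to\infty}\frac{T_\Psi(\xi_1)}{T(\xi_1)}=1 .
\end{equation}
To leading order, then, quantum effects do not even delay the BR. A neighbourhood of the singularity has a small weight because the universe crosses it quickly.

\section{Discussion}\label{sec:disc}

Earlier work showed that the DW criterion can be imposed on approximate solutions of particular $f(R)$ models \cite{ABM,LSBR,LR,review}. We have proved that, in the ordering used there, it holds for all wave packets of the exact equation, in every theory satisfying (i)--(iii). Ordinary matter is allowed, and so is spatial curvature when $B_+<2$. The bound (\ref{DW}) has the same form for the BR, the LR and the LSBR, and its exponent is optimal.

This vanishing should not be read as avoidance. A change of ordering turns it into a divergence, by equation (\ref{pc}), while the results (\ref{one}) and (\ref{time}) hold for all the orderings considered. The mechanism noticed by Kiefer, Kwidzinski and Piontek in a separable model \cite{KKP} thus operates throughout this class of theories. The Hilbert space that makes the statement precise also answers the question left open in reference \cite{ABM}.

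Our conclusions have a definite scope. They concern isotropic minisuperspace, and condition (ii) is imposed on the whole branch $f_R>0$, which excludes theories with a stable vacuum at low curvature. The bounds on $\Psi$ and on its current do not depend on an interpretation, whereas equation (\ref{one}) refers to the product (\ref{inner}) and to the clock $S$. One could instead add a clock that measures proper time and require unitary evolution with respect to it. In other models, such a requirement produces a reflection wherever the classical evolution ends at a finite clock time \cite{GD,GMP}. That would be a different quantum theory, which we have not studied. Within the theory treated here, the vanishing of the wave function does not protect the universe from the rip.

\appendix

\section{The classical solution}\label{A}

\emph{Existence and uniqueness.} Let $m(x)=\inf_{z\leq x}B(z)/6$, which is positive by (iii). Equation (\ref{v}) gives $v_x<0$ at $v=2/3$, and $v_x>0$ for $0<v<B/6$. The solution with $v(-N)=2/3$ therefore exists for all $x\geq-N$ and obeys $m(x)\leq v\leq2/3$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $N\to\infty$ to a solution on the real line with the same bounds.

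For $\zeta={\rm artanh}\,v$ the equation reads $\zeta_x=(B/2)\coth\zeta-3$. The $\zeta$-derivative of the right-hand side is at most $-5B/8$ when $0<v\leq2/3$. The difference of two distinct solutions would thus grow exponentially as $x\to-\infty$, which is impossible since both are bounded.

\emph{Limits.} Equation (\ref{v}) is equivalent to $v(1+v')=B/6$. Along a solution of $d\xi/d\sigma=v$, on which $\xi\to\pm\infty$ as $\sigma\to\pm\infty$, it implies
\begin{equation}\label{odes}
\frac{dv}{d\sigma}=\frac B6-v,\qquad
\frac{d}{d\sigma}\frac1\kappa=1-\left(1+\frac{vB'}{B}\right)\frac1\kappa .
\end{equation}
The first equation gives $v\to B_+/6$ as $\sigma\to\infty$. Since $B$ has limits and $B_{xx}$ is bounded, $B'\to0$ at both ends. Then $vB'/B\to0$ at both ends. This is clear if the limit of $B$ is positive, and if $B_+=0$ it follows from $v\to0$ and the bound on $B'/B$.

Consequently, every solution of the second, linear, equation tends to 1 as $\sigma\to\infty$. Its only solution that is bounded as $\sigma\to-\infty$ tends to 1 there as well. This solution is $1/\kappa=6v/B$, because $B_->0$. As $\kappa$ is positive and continuous, the properties (\ref{kappa}) follow.

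\emph{Derivatives.} We know that $v$ and $v'$ are bounded, and we proceed by induction. Note that $\partial_\xi^jB$ involves only $x$-derivatives of $B$ and derivatives of $v$ of order below $j$. For $\xi\leq0$ we have $v\geq m(0)$, and it suffices to differentiate $v'=B/(6v)-1$. For $\xi\geq0$ and $j\geq2$, differentiating $v(1+v')=B/6$ a total of $j$ times shows that
\begin{equation}
\frac{dv^{(j)}}{d\sigma}+\left[1+(j+1)v'\right]v^{(j)}
\end{equation}
is bounded. The bracket tends to 1, so $v^{(j)}$ is bounded.

\emph{The flow.} Let $\phi_t$ be the flow of $v\partial_\xi$, so that $\ln\phi_t'(\xi)=\int_0^tv'(\phi_z\xi)\,dz$. For any $\epsilon>0$ we have $|v'|\leq\epsilon$ outside a compact interval, which every orbit crosses in a bounded time. Hence $|\ln\phi_t'|\leq\epsilon|t|+C_\epsilon$. Differentiating the integral and using induction, we find
\begin{equation}\label{flow}
|\partial_\xi^j\phi_t|+|\partial_\xi^j\ln\phi_t'|\leq C_{j,\epsilon}\,e^{\epsilon|t|}\qquad(j\geq1,\ \epsilon>0).
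\end{equation}
Now put $L=\partial_s+v\partial_\xi+v'/2$. The equation $Lb=0$ is solved by the group $\Gamma_th=(\phi_{-t}')^{1/2}\,h\circ\phi_{-t}$. This group is unitary on $L^2$, and the preceding bounds give
\begin{equation}\label{Gamma}
\|\Gamma_th\|_m\leq C_{m,\epsilon}\,e^{\epsilon|t|}\|h\|_m .
\end{equation}

\section{Spatial curvature and matter}\label{B}

Here we derive equation (\ref{normal}). From $U>Rf_R/2$ for $x\geq0$, and $W(x)\geq W(0)$ for $x\leq0$, we get $1/U\leq Ce^{|x|-3x}$. If $k\neq0$, choose $B_1$ with $B_+<B_1<2$, so that $1/W\leq Ce^{B_1|x|}$. The terms of $\nu$ are then controlled by
\begin{equation}
\frac{a^{-3(1+w_i)}}{U}\leq Ce^{-3\tau+|x|-3w_i(\tau-x)},\qquad
\frac{f_R}{a^2U}\leq Ce^{-2\tau+B_1|x|}.
\end{equation}
For small $\epsilon_0>0$, both bounds decay exponentially with $\tau$ in the cone $|x|\leq(1+2\epsilon_0)\tau$. The same holds for all derivatives, since the logarithm of each left-hand side has bounded derivatives.

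Multiply $\nu$ by smooth cutoffs in $x/\tau$ and in $\tau$, to obtain a function $\hat\nu$ that is supported in this cone with $\tau\geq1$, and equals $\nu$ for $|x|\leq(1+\epsilon_0)\tau$, $\tau\geq2$. Since $|\sigma-3\tau|\leq2|x|+C$, we have $\hat\nu=\mathcal O(S_0^{-\alpha})$ on $\sigma\geq0$, with derivatives taken in $(\sigma,\xi)$. We choose $\alpha\in(0,1)$ irrational. The same inequality shows that a wave packet has compact support on each curve of constant large $\sigma$, and that $\hat\nu=\nu$ on this support. We may therefore replace $\nu$ by $\hat\nu$ in equation (\ref{u0}).

Let $D_0=\partial_\sigma+v\partial_\xi$. If $F=\mathcal O(S_0^{-\lambda})$ with $0<\lambda\neq1$, the equation $(D_0+1)\vartheta=F$ has the solution
\begin{equation}
\vartheta(\sigma,\xi)=\int_{\sigma_*}^\sigma e^{z-\sigma}F(z,\phi_{z-\sigma}\xi)\,dz=\mathcal O(S_0^{-\lambda}),
\end{equation}
where $\sigma_*=0$ for $\lambda<1$ and $\sigma_*=\infty$ for $\lambda>1$. The $\xi$-derivatives are estimated by the bound (\ref{flow}) with $\epsilon$ small, and the $\sigma$-derivatives then follow from the equation.

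For $S=S_0(1+\theta)$ one has $-g_0^{-1}(dS,dS)=S_0^2[1+\hat\nu+N(\theta)]$, where
\begin{equation}
N(\theta)=2(D_0+1)\theta+[(D_0+1)\theta]^2-\theta'^2-\hat\nu .
\end{equation}
Suppose that $\theta=\mathcal O(S_0^{-\alpha})$ and $N(\theta)=\mathcal O(S_0^{-j\alpha})$, as is true for $\theta=0$ and $j=1$. Solving $2(D_0+1)\vartheta=-N(\theta)$ gives $N(\theta+\vartheta)=\mathcal O(S_0^{-(j+1)\alpha})$. After finitely many steps, $N=\mathcal O(S_0^{-2})$.

Now $s-\sigma=\mathcal O(S_0^{-\alpha})$, so $(s,\xi)$ are coordinates for large $s$, and the symbol $\mathcal O$ has the same meaning in both systems. Put $\Omega^2=-g_0^{-1}(ds,ds)=1+\mathcal O(S^{-\alpha})$ and $g=\Omega^2g_0$. Then $g^{-1}(ds,ds)=-1$, so $g$ has the form (\ref{normal}), with $\ell$ and $\tilde v$ as in (\ref{coeff}). Dividing equation (\ref{u0}) by $\Omega^2$ gives equation (\ref{normal}), with
\begin{equation}
\mu=\Omega^{-2}\left[\frac{c}{9(1-v^2)}-S_0^2N\right]=\mathcal O(1).
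\end{equation}

\section{Validity of the asymptotic formula}\label{C}

We now prove the theorem.

\emph{First-order system.} For the metric (\ref{normal}) we have $\Box_g=X^2-(D+K-1)D$ and $[D,X]=(1-K)X$. Let $\eta=S^{-1}X\chi$ and $\mathcal D=D+(K-1)/2$. The definitions (\ref{b}) and the WDW equation give
\begin{align}
\mathcal D\chi&=S\pi,\nonumber\\
\mathcal D\pi&=-S\chi+X\eta-S^{-1}\left(\mu+\tfrac12K-\tfrac14K^2-\tfrac12DK\right)\chi,\\
\mathcal D\eta&=X\pi-K\eta-\tfrac12S^{-1}(XK)\chi .\nonumber
\end{align}
By (\ref{coeff}), $K=\kappa+\mathcal O(S^{-\alpha})$. The vector $Z=(\chi,\pi,\eta)$ therefore obeys
\begin{equation}\label{system}
LZ=S\,(\pi,-\chi,0)+(0,\eta',\pi'-\kappa\eta)+M_1Z'+M_0Z ,
\end{equation}
where $M_0$ and $M_1$ are real matrices of class $\mathcal O(S^{-\alpha})$, and $M_1$ is symmetric.

\emph{Energy identity.} Write $Z_m=\partial_\xi^mZ$ and $E_m=\int\omega|Z_m|^2d\xi$. The weight $\omega(\xi)$ is smooth and positive, and $\omega'$ has compact support. Apply $\partial_\xi^m$ to equation (\ref{system}), noting that $\partial_\xi^mL=(L+mv')\partial_\xi^m$ up to lower-order terms with bounded coefficients. The term proportional to $S$ is antisymmetric and does not contribute to $dE_m/ds$. Integration by parts gives
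\begin{align}
\frac{dE_m}{ds}={}&\int\left[(v\omega'-2mv'\omega)|Z_m|^2-2\kappa\omega|\eta_m|^2-2\omega'\,{\rm Re}(\bar\pi_m\eta_m)\right]d\xi\nonumber\\
&+O\!\left(S^{-\alpha}E_m+\|Z\|_{m-1}E_m^{1/2}\right),\label{energy}
\end{align}
where the term with $\|Z\|_{m-1}$ is absent for $m=0$. Note that $S^{-\alpha}$ is integrable in $s$.

\emph{Growth of the derivatives.} Define the non-decreasing sequence
\begin{equation}
\lambda_m=\max\left\{0,\ \limsup_{s\to\infty}s^{-1}\ln\|Z\|_m\right\}.
\end{equation}
First take $\omega=1$. For $m=0$, Gr\"onwall's inequality gives
\begin{equation}\label{L2}
\|Z(s)\|_0\leq C\|Z(s_1)\|_0\qquad(s\geq s_1),
\end{equation}
with $C$ independent of the large initial time $s_1$. Thus $\lambda_0=0$. Since $-v'\leq1-\kappa_0$, induction on $m$ gives
\begin{equation}\label{rough}
\lambda_m\leq m(1-\kappa_0).
\end{equation}

Next fix $m\geq1$ and $\epsilon>0$. Choose a smooth, compactly supported function $0\leq\varpi\leq1$ that equals 1 wherever $m|v'|>\epsilon$. Define $\omega$ by $\omega'/\omega=2m\varpi v'/v$, so that $v\omega'-2mv'\omega\leq2\epsilon\omega$. To estimate the term with $\bar\pi_m\eta_m$ we use $\eta=S^{-1}X\chi$, which implies $\|\eta_m\|_0\leq CS^{-1}\|Z\|_{m+1}$. The identity (\ref{energy}) then yields
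\begin{equation}
\frac{d}{ds}E_m^{1/2}\leq(\epsilon+CS^{-\alpha})E_m^{1/2}+C\left(\|Z\|_{m-1}+S^{-1}\|Z\|_{m+1}\right).
\end{equation}
Applying Gr\"onwall's inequality and letting $\epsilon\to0$, we obtain
\begin{equation}\label{fine}
\lambda_m\leq\max\{\lambda_{m-1},\ \lambda_{m+1}-1\}.
\end{equation}

Suppose that $\lambda_m>\lambda_{m-1}$ for some $m$. Then (\ref{fine}) forces $\lambda_{m+1}\geq\lambda_m+1>\lambda_m$. Repeating the argument gives $\lambda_{m+j}\geq j$ for all $j$. This contradicts (\ref{rough}) for large $j$, because $\kappa_0>0$. Hence all $\lambda_m$ vanish, which is the first bound in (\ref{main}).

\emph{Convergence.} The terms proportional to $S$ cancel in $Lb_\pm$. What remains comes from $\eta'$, $M_1Z'$ and $M_0Z$, so
\begin{equation}
\|Lb_\pm\|_m\leq CS^{-\alpha}\|Z\|_{m+2}\leq CS^{-\alpha+\epsilon}.
\end{equation}
By the bound (\ref{Gamma}), the integral in
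\begin{equation}
b^\infty_\pm(s)=b_\pm(s)+\int_s^\infty\Gamma_{s-z}\,(Lb_\pm)(z)\,dz
\end{equation}
converges in every Sobolev norm, and it is $O(S^{-\delta})$ for any $\delta<\alpha$. By construction $Lb^\infty_\pm=0$, which means that $b^\infty_\pm=v^{-1/2}\psi_\pm(y)$. The functions $\psi_\pm$ are smooth, and $\int|\psi_\pm|^2dy=\|b_\pm^\infty\|_0^2$ is finite. This proves the second bound in (\ref{main}).

\emph{Density.} Take any smooth $\psi_\pm$ of compact support. Define $\hat Z=(\hat\chi,\hat\pi,S^{-1}X\hat\chi)$ by inverting the last relation in (\ref{b}) with $b_\pm=v^{-1/2}\psi_\pm(y)$. Then $L\hat\chi=S\hat\pi$ and $L\hat\pi=-S\hat\chi$, and all Sobolev norms of $\hat\chi$ and $\hat\pi$ are $O(S^\epsilon)$ by (\ref{Gamma}). It follows that $\hat Z$ solves the system (\ref{system}) up to a remainder whose $L^2$ norm is $O(S^{-\delta})$.

For large $s_1$, the curve $s=s_1$ is uniformly spacelike, and so it is a Cauchy curve of the $(\tau,x)$ plane. Let $u$ be the solution of equation (\ref{u}) with $Z(s_1)=\hat Z(s_1)$. Its data are smooth and compactly supported, so it is a wave packet. Since $y$ is bounded on their support and $v\leq2/3$, they lie in $0\leq x\leq2\tau/3+C$, at large $\tau$. Their causal future is thus contained in the region where $\hat\nu=\nu$, and $Z$ solves the system (\ref{system}) for all $s\geq s_1$. The estimate leading to (\ref{L2}), applied to $Z-\hat Z$ with the remainder as a source, gives
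\begin{equation}
\|Z(s)-\hat Z(s)\|_0\leq Ce^{-\delta s_1}\qquad(s\geq s_1),
\end{equation}
with $C$ independent of $s_1$. The amplitudes of this packet therefore differ from the chosen $\psi_\pm$ by $O(e^{-\delta s_1})$ in $L^2$. Letting $s_1\to\infty$ completes the proof.

\end{document}
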